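\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Optimal optical switching of a microwave-dressed Feshbach
resonance in ultracold Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically how a small light shift can switch a Fermi gas
between weak and resonant interactions near a broad Feshbach resonance.
A uniform microwave field couples the closed-channel molecule to a
second stable level, and the laser shifts that level. The required shift
and the spontaneous loss are then independent of the resonance width,
whereas both grow with the width in single-field and dark-state control.
We prove lower bounds on both costs for arbitrary stationary
multichannel interactions, with any number of lasers. In the zero-range
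limit the scheme attains them as the switching contrast becomes large.
With published $^{40}$K parameters, and equal line strengths assumed for
the two levels, a switch from $|k_Fa|\le0.1$ to $|k_Fa|\ge10$ needs a
shift of $0.24$ MHz instead of $10$ MHz. The two-body loss is about
$170$ times lower when the light turns interactions on, and $9$ times
lower when it turns them off.
\end{abstract}

\maketitle

Feshbach resonances make the interaction between ultracold atoms an
adjustable parameter \cite{Chin2010}. Light can adjust it quickly and
locally \cite{Fedichev1996}, at the price of spontaneous emission. Bauer
\emph{et al.} lowered this price by light-shifting the closed-channel
molecule of a magnetic resonance \cite{Bauer2009}. Fu \emph{et al.}
brought the method to a $^{40}$K Fermi gas, with shifts below $1$ MHz
and lifetimes of several milliseconds \cite{Fu2013}. A second laser can
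create a molecular dark state \cite{Wu2012}, which has given a lifetime
of $0.4$ s at two-photon resonance \cite{Jagannathan2016} and spatially
patterned interactions near the narrow resonance of $^6$Li
\cite{Arunkumar2019}. Clark \emph{et al.} used a far-detuned laser at a
magic wavelength in Cs, and pointed out that a narrow resonance with a
large background scattering length is the most responsive to light
\cite{Clark2015}. In this Letter, we find the least light shift and the
least loss with which the interaction can be switched, and we show how
to reach both at a broad resonance.

Strongly interacting Fermi gases are usually prepared at broad
resonances, where the scattering length $a$ hardly varies across the
Fermi sea \cite{Giorgini2008}. These resonances are the hardest to
control optically, because colliding atoms spend little time in the
closed channel on which the light acts. In Ref.~\cite{Fu2013}, the laser
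changes $1/(k_Fa)$ by a few tenths. A very narrow resonance responds more
strongly, but it is resonant for only a small part of the Fermi sea.

Radio-frequency and microwave fields offer a way to reshape a resonance
without spontaneous emission. They can couple molecular levels and induce
new resonances \cite{Kaufman2009,Hanna2010,Papoular2010}, and Huang
\emph{et al.} have placed such a resonance on top of the broad one in
$^{40}$K \cite{Huang2014}. A second level allows separate control of $a$
and the effective range \cite{Marcelis2008,Wu2012b}. It can also cancel
resonant scattering by interference \cite{Harris2002}, as recently
observed in Cs \cite{Wang2026}.

Here we combine this dressing with the light shift of
Ref.~\cite{Fu2013}. The microwave field brings the zero and the pole of
$a$ as close together as the energy spread of the gas allows, and the
laser moves the gas from one to the other. We give the field parameters
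in closed form and prove their optimality. The bounds resemble the
bandwidth and tuning limits of electrical networks and photonics
\cite{Fano1950,Nadarloo2026}. All results are two-body results, and the
derivations are given in the supplemental materials.

We set $\hbar=m=1$, where $m$ is the atomic mass, so that the collision
energy is $E=k^2$. The $s$-wave phase shift $\eta$ defines
$F(E)\equiv1/a(E)=-k\cot\eta$. A switch must work over a band
$0<E\le E_0=k_0^2$, with $k_0=k_F$ in a degenerate gas. Its two settings
are required to satisfy, throughout the band,
\begin{equation}
\begin{aligned}
\text{transparent:}&\quad|\re a(E)|\le a_*,\\
\text{resonant:}&\quad|\re F(E)|\le\Lambda .
\end{aligned}
\label{eq:task}
\end{equation}
The contrast is high when $\xi\equiv a_*\Lambda\ll1$, and we always take
$\xi<1$. One setting is illuminated and the other is not. The loss of the
illuminated setting is measured by $\im F$ if it is resonant, and by
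$|\im a|$ if it is transparent. Angular brackets denote the average over
$E$ in the band.

The magnetic resonance has a closed-channel level $|g\rangle$, a
background scattering length $a_{bg}$ and a length
$R^*=1/(a_{bg}\,\mu_{ag}\,\Delta B)$ \cite{Petrov2004}. Here $\Delta B$
is the width and $\mu_{ag}$ is the differential magnetic moment. A
microwave field of Rabi frequency $\Omega_m$ couples $|g\rangle$ to a
stable level $|h\rangle$. A laser of Rabi frequency $\Omega$ and detuning
$\Delta$ couples $|h\rangle$ to an excited level of decay rate $\gamma$,
and gives it the complex shift
\begin{equation}
\Sigma=\frac{\Omega^2}{4(\Delta+E+i\gamma/2)},\qquad
\im\Sigma=-\frac{2|\Sigma|^2}{G}.
\label{eq:Sigma}
\end{equation}
The rate $G=\Omega^2/\gamma$ is proportional to the intensity. The
scattering length obeys
\begin{equation}
\frac1{a-a_{bg}}=R^*\left[E-E_g-\Sigma_g
+\frac{\Omega_m^2/4}{E_h+\Sigma-E}\right],
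\label{eq:exact}
\end{equation}
where $E_g$ and $E_h$ are the level energies in the rotating frame, and
$\Sigma_g$ is any light shift of $|g\rangle$. In the broad limit,
$R^*\to0$ at fixed $R^*E_g$ and $R^*\Omega_m^2$, this becomes
\begin{equation}
F(E)=F_b+\frac{w}{E_z+\Sigma-E}.
\label{eq:F}
\end{equation}
The parameters $F_b$, $w>0$ and $E_z$ are set independently by the bias
field and by the amplitude and frequency of the microwaves. Since
$\Sigma_g$ has dropped out, the laser need not distinguish $|g\rangle$
from $|h\rangle$.

We now choose
\begin{equation}
\begin{aligned}
F_b&=-\frac{\sqrt\xi}{a_*},&\quad w&=\frac{(1-\xi)E_0}{2a_*},\\
E_z&=\frac{(1-\sqrt\xi)E_0}{2},&\quad
\delta&=\frac{(1+\xi)E_0}{2\sqrt\xi},
\end{aligned}
\label{eq:design}
\end{equation}
where $\delta=\Omega^2/(4\Delta)$ is the light shift. We work at large
detuning, $\Delta\gg\gamma,E_0$, that is, to leading order in $1/G$ at
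fixed $\delta$ and $\gamma$. With $t=2E/E_0-1$, Eq.~(\ref{eq:F}) gives
\begin{equation}
a_{\rm off}=-a_*\frac{t+\sqrt\xi}{1+\sqrt\xi\,t},\qquad
\re F_{\rm on}=\Lambda\frac{t-\sqrt\xi}{1-\sqrt\xi\,t}
\label{eq:settings}
\end{equation}
with the light off and on. Both fractions map $[-1,1]$ onto itself, so
Eq.~(\ref{eq:task}) holds. The replacements $E_z\to E_z+\delta$ and
$\delta\to-\delta$ exchange the settings, and the light then turns the
interaction off. The losses in these two cases are, respectively,
\begin{equation}
\langle\im F\rangle=\frac{(1+\xi)^2E_0}{Ga_*},\qquad
\langle|\im a|\rangle=\frac{(1+\xi)^2E_0}{G\Lambda}.
\label{eq:loss}
\end{equation}
Neither the shift nor the loss depends on $R^*$.

The existing bound-to-bound methods dress $|g\rangle$ directly and
correspond to $\Omega_m=0$. For both the single-field and the dark-state
method, $\im(1/\Sigma_g)=2/G$, where $G$ refers to the laser acting on
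$|g\rangle$. With $b=a_*+|a_{bg}|$ and $z=1-(b+|a_{bg}|)\Lambda>0$, the
same switch then requires
\begin{equation}
|\Sigma_g|\ge\frac{z}{R^*b},\quad
\im F\ge\frac{2z^2}{GR^*b^2},\quad
|\im a|\ge\frac{2z^2}{GR^*}.
\label{eq:direct}
\end{equation}
The last two inequalities again refer to switching on and off. The
advantage of Eqs.~(\ref{eq:design}) and (\ref{eq:loss}) therefore grows
without limit as $k_0R^*\to0$.

One may ask whether more levels or more lasers could do better still. Let
the unilluminated pair obey any Hermitian coupled-channel Hamiltonian that
is time independent in a rotating frame. We assume one open channel, an
$s$ wave, which is free beyond a distance $R$. The light may act on all
closed channels, and on the open channel inside $R$. Define
\begin{equation}
\begin{aligned}
\tilde a&=a_*+\tfrac12E_0R\,(a_*+R)^2,\\
\tilde\Lambda&=\Lambda+\tfrac12E_0R\,(1+\Lambda R)^2 .
\end{aligned}
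\label{eq:tilde}
\end{equation}
If the light adds a Hermitian operator of norm $\delta$, as a far-detuned
laser does, then Eq.~(\ref{eq:task}) implies
\begin{equation}
\delta\ge\frac{(1-\xi)E_0}{2\sqrt{\tilde a\tilde\Lambda}}.
\label{eq:boundshift}
\end{equation}
Alternatively, let any number of continuous lasers, at any detunings,
couple the pair to excited states. Write $\Omega_n$ for their coupling
operators and $\Gamma$ for the decay operator, and generalize $G$ to
$\|\sum_n\Omega_n^\dagger\Gamma^{-1}\Omega_n\|$. Switching on and
switching off then require, respectively,
\begin{equation}
\langle\im F\rangle\ge\frac{(1-\xi)^2E_0}{G\tilde a},\qquad
\langle|\im a|\rangle\ge\frac{(1-\xi)^2E_0}{G\tilde\Lambda}.
\label{eq:boundloss}
\end{equation}
For $R\to0$, the design (\ref{eq:design}) exceeds the shift bound by the
factor $(1+\xi)/(1-\xi)$, and the loss bounds by its square. A single
design is thus asymptotically optimal for all three costs.

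The bounds have a simple origin. Light acts only while the pair is at
short range, and the time spent there is tied to the energy derivative of
the phase shift \cite{Bethe1949,Wigner1955}. Equation~(\ref{eq:task})
limits the integral of this derivative over the band. A broad resonance
uses only a small part of the allowed amount, and the dressed resonance
uses all of it.

The result for the shift extends to any two interaction strengths. For
$R=0$, let the settings be $F_1\le F\le F_2$ and $F_3\le F\le F_4$, with
$F_2<F_3$. The least shift $\delta_{\min}$ then satisfies
\begin{equation}
\begin{gathered}
E_0\sqrt{1/\chi-1}\le\delta_{\min}\le E_0/\sqrt\chi,\\
\chi=\frac{(F_2-F_1)(F_4-F_3)}{(F_3-F_1)(F_4-F_2)},
\end{gathered}
\label{eq:cross}
\end{equation}
and Eq.~(\ref{eq:F}) realizes the upper value.

\begin{table}[t]
\caption{\textbf{Cost of switching a $^{40}$K gas between
$|k_0a|\le0.1$ and $|k_0a|\ge10$.} The shift is in units of $E_0$. The
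losses, $\langle\im F\rangle/k_0$ for switching on and
$k_0\langle|\im a|\rangle$ for switching off, are in units of $E_0/G$.
The first row is a lower bound for the single-field and dark-state
methods, and the second row is in the broad limit.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Shift & Loss (on) & Loss (off)\\
\hline
Direct dressing, Eq.~(\ref{eq:direct}) & $209$ & $1780$ & $91$\\
Present scheme & $5.05$ & $10.2$ & $10.2$\\
General bound, $R=0$ & $4.95$ & $9.8$ & $9.8$\\
General bound, $R=100a_0$ & $4.2$ & $9.7$ & $7.2$\\
\end{tabular}
\end{ruledtabular}
\label{tab1}
\end{table}

Table~\ref{tab1} evaluates these formulas for the $202$ G resonance of
$^{40}$K, where $a_{bg}=174a_0$ and $R^*\simeq28a_0$ \cite{Chin2010},
with $a_0$ the Bohr radius. From Ref.~\cite{Fu2013} we take
$1/k_F\simeq1374a_0$, $\Omega=2\pi\times70$ MHz and $\gamma=2\pi\times6$
MHz. Hence $k_0R^*\simeq0.020$, $E_0\simeq2\pi\times48$ kHz and
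$G\simeq2\pi\times820$ MHz. We assume that $|h\rangle$ has the same line
strength as $|g\rangle$, which is plausible for a hyperfine partner with
a similar vibrational wave function.

The design requires $\Omega_m\simeq2\pi\times1.3$ MHz and
$\delta\simeq2\pi\times0.24$ MHz, the latter reached at
$\Delta\simeq2\pi\times5$ GHz. A shift of this size was already produced
in Ref.~\cite{Fu2013}, where it changes $1/(k_Fa)$ by about $0.1$. Here it
performs the whole switch, for which direct dressing needs $10$ MHz. At
fixed detuning, the intensity falls by the same factor of $40$, and so do
the dipole potential and the photon scattering of free atoms. The finite
$R^*$ adds about $10\%$ to the slope of $F_{\rm on}$ and to its loss.
Illuminating both settings helps direct dressing only slightly: the larger
of its two losses is still at least $60$ in the units of
Table~\ref{tab1}.

To estimate a lifetime, we use $\dot N=-(C/\pi)\,\im F$
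\cite{Braaten2008}, with Tan's contact $C\approx3Nk_F$ at unitarity, and
replace $\im F$ by its band average. The illuminated unitary gas then
lives for about $6$ ms, or $900\hbar/E_F$. Producing it by direct dressing
with the same laser gives about $30$ $\mu$s. With a suitable circular
polarization, the microwaves open no two-body loss channel in this spin
mixture, apart from magnetic dipolar relaxation.

Several practical questions remain open. We have not identified a
particular level $|h\rangle$, which needs spectroscopy or a
coupled-channel calculation. The microwave amplitude must be about $0.5$ G
divided by the spin matrix element between $|g\rangle$ and $|h\rangle$.
The bias field must be stable to well below $E_0/\mu_{ag}\simeq20$ mG if
the two levels have similar magnetic moments. Finally, the transparent
setting in the example supports a dimer bound by $1.7E_0$, so that gas is
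metastable, and we have not calculated three-body loss. The resonant
setting has no such dimer. The supplemental materials give a variant that
switches the interaction off at optimal loss with no shallow dimer in
either setting.

In conclusion, microwave dressing removes the resonance width from the
cost of optically switching a magnetic Feshbach resonance. The remaining
cost is set by the energy spread of the gas and the required tolerances,
and at zero range and high contrast no stationary scheme of the class
considered can lower it. Light shifts that have already been demonstrated
may therefore suffice to write unitary regions into a weakly interacting
Fermi gas.

\section*{Supplemental materials}

\subsection*{Solution of the dressed resonance}

Outside the interaction region we write the open-channel radial function
as
\begin{equation}
u_{\rm out}(r)=p\cos kr-f\,\frac{\sin kr}{k},\qquad F=\frac fp .
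\label{eq:out}
\end{equation}
In the zero-range model this holds for all $r>0$. Eliminating the excited
amplitudes is exact in a stationary state, and gives
Eq.~(\ref{eq:Sigma}). The remaining equations are
\begin{equation}
\begin{aligned}
p-a_{bg}f&=c_g/\sqrt{R^*},\\
(E-E_g-\Sigma_g)c_g&=f/\sqrt{R^*}+\Omega_mc_h/2,\\
(E-E_h-\Sigma)c_h&=\Omega_mc_g/2 .
\end{aligned}
\label{eq:model}
\end{equation}
Solving for $X\equiv f/(p-a_{bg}f)=1/(a-a_{bg})$ gives
Eq.~(\ref{eq:exact}).

In the broad limit, $X=X_b+w_0/(E_h+\Sigma-E)$ with $X_b=-R^*E_g$ and
$w_0=R^*\Omega_m^2/4$. Substituting this into $F=X/(1+a_{bg}X)$ gives
Eq.~(\ref{eq:F}), with
\begin{equation}
\begin{gathered}
F_b=\frac{X_b}{1+a_{bg}X_b},\qquad w=w_0(1-a_{bg}F_b)^2,\\
E_z=E_h+a_{bg}w_0(1-a_{bg}F_b).
\end{gathered}
\end{equation}
These relations can be inverted whenever $a_{bg}F_b\ne1$. In the example,
$F_b=-k_0$ and $w=4.95k_0^3$, so $w_0=3.9k_0^3$ and
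$\Omega_m\simeq28E_0$. The term $R^*E$ omitted in the broad limit adds
about $R^*=0.02/k_0$ to the mean slope $2\Lambda/E_0=0.2/k_0$ of
$F_{\rm on}$.

For the design (\ref{eq:design}), put $q=\sqrt\xi$. Then
\begin{equation}
E_z-E=-\frac{E_0}2(t+q),\quad
E_z+\delta-E=\frac{E_0}{2q}(1-qt).
\end{equation}
Inserting these into Eq.~(\ref{eq:F}) with $\Sigma=0$ and $\Sigma=\delta$
gives Eq.~(\ref{eq:settings}). The relative corrections to
$\re\Sigma=\delta$ are of order $E_0/\Delta$ and $\gamma^2/\Delta^2$.

Since Eq.~(\ref{eq:F}) depends only on $E-\Sigma$, to leading order
\begin{equation}
\im F=\frac{2\delta^2}{G}\frac{d\,\re F}{dE},\qquad
\im a=\frac{2\delta^2}{G}\frac{d\,\re a}{dE}.
\end{equation}
The band averages of these derivatives are $2\Lambda/E_0$ in the resonant
setting and $-2a_*/E_0$ in the transparent setting. With
$\delta^2=(1+\xi)^2E_0^2/(4\xi)$, Eq.~(\ref{eq:loss}) follows.

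\subsection*{Proof of the lower bounds}

Let $H_0=-\partial_r^2+U(r)$ be the unilluminated Hamiltonian, with $U$ a
Hermitian matrix in channel space. Let $\Pi$ project onto all closed
channels and onto $r<R$ in the open channel. Solutions are regular at the
origin and decay in the closed channels. For a Hermitian problem, $p$ and
$f$ can be chosen real. They can also be chosen smooth in $E$, since no
other channel opens in the band. We normalize
\begin{equation}
(p,f)=(a,1)\quad\text{or}\quad(p,f)=(1,F)
\end{equation}
in the transparent and resonant settings, respectively.

\emph{Two identities.} Suppose $(H_0-E)u=0$ and $(H_0-E)v=-j$, with
$j=\Pi j$. Then
$\partial_r(u^\dagger v'-u'^\dagger v)=u^\dagger j$. Integrating, and
using Eq.~(\ref{eq:out}), gives
\begin{equation}
f_up_v-p_uf_v=\langle u|j\rangle .
\label{eq:green}
\end{equation}

Next let $v$ solve the homogeneous equation at another energy $E'$. The
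open-channel Wronskian at $r=R$ equals $(E-E')\langle u|\Pi|v\rangle$.
Computed instead from the free waves (\ref{eq:out}), continued to $r=0$,
it equals
$f_up_v-p_uf_v+(E-E')\int_0^Ru_{\rm out}v_{\rm out}\,dr$. Letting
$E'\to E$ gives the Bethe--Wigner identity \cite{Bethe1949,Wigner1955}
\begin{equation}
n\equiv\langle u|\Pi|u\rangle
=p\frac{df}{dE}-f\frac{dp}{dE}+\int_0^Ru_{\rm out}^2\,dr .
\label{eq:norm}
\end{equation}
Both identities also hold, with $R=0$, for discrete levels coupled at the
origin as in Eq.~(\ref{eq:model}). There the level equations give
$\langle u|j\rangle=f_u(p_v-a_{bg}f_v)-f_v(p_u-a_{bg}f_u)$, which is again
Eq.~(\ref{eq:green}).

\emph{Consequences of the tolerances.} For a lossless transparent
setting, the derivative terms in Eq.~(\ref{eq:norm}) equal $-da/dE$, and
$|u_{\rm out}|\le a_*+R$ for $r\le R$. For a lossless resonant setting
they equal $dF/dE$, and $|u_{\rm out}|\le1+\Lambda R$. Denoting the two
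norms by $n_T$ and $n_R$, we obtain
\begin{equation}
\int_0^{E_0}n_T\,dE\le2\tilde a,\qquad
\int_0^{E_0}n_R\,dE\le2\tilde\Lambda .
\label{eq:budget}
\end{equation}

Now let $u$ belong to the unilluminated setting and $v$ to the illuminated
one. The left side of Eq.~(\ref{eq:green}) is $\pm(1-aF)$, with $a$ taken
from the transparent setting and $F$ from the resonant one. At least one
of the two is real, so $\re(1-aF)\ge1-\xi$. Thus, at every energy in the
band,
\begin{equation}
|\langle u|j\rangle|\ge1-\xi .
\label{eq:gap}
\end{equation}

\emph{Light shift.} If the light adds a Hermitian operator $V=\Pi V\Pi$ of
norm $\delta$, then $j=Vv$ and both settings are lossless.
Equation~(\ref{eq:gap}) gives $1-\xi\le\delta\sqrt{n_Tn_R}$. We integrate
over the band and apply the Cauchy--Schwarz inequality and
Eq.~(\ref{eq:budget}). The result is
$(1-\xi)E_0\le2\delta(\tilde a\tilde\Lambda)^{1/2}$, which is
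Eq.~(\ref{eq:boundshift}).

\emph{Loss.} Let the lasers have distinct frequencies $\omega_n$ in the
rotating frame, and couplings $\Omega_n=\Omega_n\Pi$ in the rotating-wave
approximation. Let $\Gamma>0$ on the excited states. In the stationary
scattering state, denote by $v$ the electronic ground-state component at
frequency $E$, and by $e_n$ the excited component at frequency
$E+\omega_n$. Then $v$ obeys the inhomogeneous equation above, with
\begin{equation}
j=\tfrac12\sum_n\Omega_n^\dagger e_n .
\end{equation}
Raman-coupled levels, detunings and recoil affect the values of the $e_n$,
which we do not need.

The net inward flux in the entrance channel is $2L$, where
$L=\im(p_v^*f_v)$. Thus $L=\im F$ in the resonant setting and $L=|\im a|$
in the transparent one. This flux equals the time-averaged rate of all
loss processes. Different frequency components contribute separate,
nonnegative terms to that average, so
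\begin{equation}
\sum_n\langle e_n|\Gamma|e_n\rangle\le2L .
\end{equation}
The Cauchy--Schwarz inequality now gives
\begin{align}
|\langle u|j\rangle|^2
&\le\frac14\sum_n\langle u|\Omega_n^\dagger\Gamma^{-1}\Omega_n|u\rangle
\sum_l\langle e_l|\Gamma|e_l\rangle\nonumber\\
&\le\tfrac12G\,n\,L ,
\end{align}
where $n$ in the last line is the norm (\ref{eq:norm}) of the
unilluminated solution. We combine this with Eq.~(\ref{eq:gap}), take the
square root and integrate over the band. A second use of the
Cauchy--Schwarz inequality yields
\begin{equation}
(1-\xi)^2E_0\le\frac G2\,\langle L\rangle\int_0^{E_0}n\,dE .
\end{equation}
The two cases of Eq.~(\ref{eq:budget}) give Eq.~(\ref{eq:boundloss}).

\emph{Arbitrary settings.} For $R=0$, Eqs.~(\ref{eq:green}) and
(\ref{eq:norm}) are invariant under real linear maps of $(p,f)$ with unit
determinant. These act on $F$ as orientation-preserving M\"obius maps. One
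of them sends $(F_1,F_2,F_3,F_4)$ to $(-\Lambda,\Lambda,1/a_*,-1/a_*)$,
provided that the cross ratios agree, $\chi=4\xi/(1+\xi)^2$.
Equation~(\ref{eq:boundshift}) then becomes the lower bound in
Eq.~(\ref{eq:cross}).

The inverse map takes the solution (\ref{eq:design}) to an increasing
M\"obius function of $E-\Sigma$. This has the form (\ref{eq:F}), or is a
limit of that form. Its shift is unchanged and equals $E_0/\sqrt\chi$,
which proves the upper bound.

\subsection*{Direct dressing of the closed channel}

For $\Omega_m=0$, Eq.~(\ref{eq:exact}) reads $X=X_0-R^*\Sigma_g$, where
$X_0=R^*(E-E_g)$ is real. In the dark-state method \cite{Wu2012}, a second
laser has Rabi frequency $\Omega_2$ and two-photon detuning $\delta_2$,
and
\begin{equation}
\frac1{\Sigma_g}=\frac4{\Omega^2}
\left(\Delta+E+\frac{i\gamma}2-\frac{\Omega_2^2}{4\delta_2}\right).
\end{equation}
The single-field method is the case $\Omega_2=0$. In both cases
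$\im(1/\Sigma_g)=2/G$, so
\begin{equation}
\im X=\frac{2|X-X_0|^2}{GR^*}.
\label{eq:ImX}
\end{equation}

Put $c=1-|a_{bg}|\Lambda$, so that $z=c-b\Lambda$ and $z\le c\le1$. To
leading order in $1/G$, the transparent setting has $|X|\ge1/b$, and the
resonant setting has $|X|\le\Lambda/c$. The two values of $X$ therefore
differ by at least $z/(bc)$, and their ratio, resonant over transparent,
is at most $b\Lambda/c$ in modulus. The exact relations
$\im F=|1-a_{bg}F|^2\,\im X$ and $|\im a|=\im X/|X|^2$, together with
Eq.~(\ref{eq:ImX}), give Eq.~(\ref{eq:direct}).

If both settings are illuminated, $X_0$ is arbitrary. Let $Q$ be the
larger of $\im F/k_0$ in the resonant setting and $k_0|\im a|$ in the
transparent one, and put $y^2=QGR^*/(2k_0)$. The resonant setting gives
$|X_0|\le(\Lambda+k_0y)/c$, and the transparent setting gives
$y\ge1-b|X_0|$. Hence $y\ge z/(1+k_0b)$, or
\begin{equation}
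Q\ge\frac{2k_0z^2}{GR^*(1+k_0b)^2}.
\end{equation}
In the example this is about $60E_0/G$.

\subsection*{Microwave polarization and bound states}

Take a circularly polarized field of frequency $\omega$ whose absorption
lowers the total spin projection $M$ by one. If the magnetic dipolar
interaction is neglected, the Hamiltonian is time independent in the
rotating frame, where each level acquires the extra energy $\omega M$.

In $^{40}$K near $202$ G, the two lowest atomic states are
$|9/2,-9/2\rangle$ and $|9/2,-7/2\rangle$. Every other state has a higher
energy and a projection of at least $-7/2$. These two therefore remain
lowest in the rotating frame for every $\omega>0$, as long as the atomic
Rabi frequencies are small compared with the rotating-frame splittings.
Identical fermions in an $s$ wave must occupy different internal states,
so the entrance channel is the only open one. The level $|h\rangle$ is a
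bound state with $M=-7$, lying about $\omega$ below the entrance
threshold.

Bound states at $E=-\kappa^2$ solve $F(-\kappa^2)=\kappa$. In the resonant
setting of Eq.~(\ref{eq:settings}), $F$ increases to $-\Lambda$ as $E$
rises to zero and has no pole for $E<0$, so there is no solution. In the
transparent setting of the example, with $k_0=1$, the equation is
$(\kappa+1)(\kappa^2+0.45)=4.95$. Its root gives $\kappa^2\simeq1.7$.

\subsection*{Variants with resonant light}

Suppose that the laser is resonant with the line of $|h\rangle$ alone, so
that $\Delta=0$. At large $G$, Eq.~(\ref{eq:F}) gives
$\re F_{\rm on}\to F_b$ and $\im F_{\rm on}\simeq2w/G$. The light then
cancels the microwave dressing, in the spirit of photon switching by
quantum interference \cite{Harris1998}. The resulting interaction is
insensitive to the intensity.

For $F_b=0$, $E_z=E_0/2$ and $w=E_0/(2a_*)$, the unilluminated gas has
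$a=-a_*t$. The illuminated gas is unitary, with no added effective range
in this limit. Its loss is $\im F=E_0/(Ga_*)$, which equals the first
bound in Eq.~(\ref{eq:boundloss}) at $\Lambda=R=0$.

For switching off, take instead
\begin{equation}
F_b=-\frac1{a_*},\quad w=\frac{(1-\xi^2)E_0}{2\Lambda a_*^2},\quad
E_z=\frac{(1+\xi)E_0}{2\xi}.
\end{equation}
Without light, $F$ rises from $-\Lambda$ to $\Lambda$ across the band and
is negative for $E<0$. With light, $\re a\to-a_*$. Neither setting has a
shallow dimer. The loss is
$|\im a|=2wa_*^2/G=(1-\xi^2)E_0/(G\Lambda)$, within a factor
$(1+\xi)/(1-\xi)$ of the second bound in Eq.~(\ref{eq:boundloss}) at
$R=0$. This variant needs a stronger microwave field than the design
(\ref{eq:design}).

\begin{thebibliography}{99}

\bibitem{Chin2010}C. Chin, R. Grimm, P. Julienne, and E. Tiesinga,
Rev. Mod. Phys. \textbf{82}, 1225 (2010).

\bibitem{Fedichev1996}P. O. Fedichev, Yu. Kagan, G. V. Shlyapnikov, and
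J. T. M. Walraven, Phys. Rev. Lett. \textbf{77}, 2913 (1996).

\bibitem{Bauer2009}D. M. Bauer, M. Lettner, C. Vo, G. Rempe, and
S. D\"urr, Nature Phys. \textbf{5}, 339 (2009).

\bibitem{Fu2013}Z. Fu, P. Wang, L. Huang, Z. Meng, H. Hu, and J. Zhang,
arXiv:1306.0395.

\bibitem{Wu2012}H. Wu and J. E. Thomas, Phys. Rev. Lett. \textbf{108},
010401 (2012).

\bibitem{Jagannathan2016}A. Jagannathan, N. Arunkumar, J. A. Joseph, and
J. E. Thomas, Phys. Rev. Lett. \textbf{116}, 075301 (2016).

\bibitem{Arunkumar2019}N. Arunkumar, A. Jagannathan, and J. E. Thomas,
arXiv:1803.01920.

\bibitem{Clark2015}L. W. Clark, L.-C. Ha, C.-Y. Xu, and C. Chin,
Phys. Rev. Lett. \textbf{115}, 155301 (2015).

\bibitem{Giorgini2008}S. Giorgini, L. P. Pitaevskii, and S. Stringari,
Rev. Mod. Phys. \textbf{80}, 1215 (2008).

\bibitem{Kaufman2009}A. M. Kaufman \emph{et al.}, arXiv:0906.5587.

\bibitem{Hanna2010}T. M. Hanna, E. Tiesinga, and P. S. Julienne,
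arXiv:1004.0636.

\bibitem{Papoular2010}D. J. Papoular, G. V. Shlyapnikov, and J. Dalibard,
Phys. Rev. A \textbf{81}, 041603(R) (2010).

\bibitem{Huang2014}L. Huang \emph{et al.}, arXiv:1407.0431.

\bibitem{Marcelis2008}B. Marcelis, B. Verhaar, and S. Kokkelmans,
arXiv:0710.0733.

\bibitem{Wu2012b}H. Wu and J. E. Thomas, arXiv:1211.4556.

\bibitem{Harris2002}S. E. Harris, Phys. Rev. A \textbf{66}, 010701(R)
(2002).

\bibitem{Wang2026}T. Wang, Y. Liu, W. Chen, Z. Zhang, and J. Hu,
arXiv:2607.03820.

\bibitem{Fano1950}R. M. Fano, J. Franklin Inst. \textbf{249}, 57 (1950);
for a review see O. D. Miller and F. Monticone, arXiv:2605.24738.

\bibitem{Nadarloo2026}A. Nadarloo and M. Gholami Ahangaran,
arXiv:2612.01536.

\bibitem{Petrov2004}D. S. Petrov, Phys. Rev. Lett. \textbf{93}, 143201
(2004).

\bibitem{Bethe1949}H. A. Bethe, Phys. Rev. \textbf{76}, 38 (1949).

\bibitem{Wigner1955}E. P. Wigner, Phys. Rev. \textbf{98}, 145 (1955).

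\bibitem{Braaten2008}E. Braaten and L. Platter, Phys. Rev. Lett.
\textbf{100}, 205301 (2008).

\bibitem{Harris1998}S. E. Harris and Y. Yamamoto, Phys. Rev. Lett.
\textbf{81}, 3611 (1998).

\end{thebibliography}
\end{document}
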